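\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^{n-1}}
\newcommand{\D}{\mathcal D^{1,2}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Rf}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\nm}[1]{\lVert #1\rVert}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\loc}{{\rm loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp quantitative symmetry in $\R^n$]{Sharp quantitative radial symmetry for semilinear equations in $\R^n$, with and without bubbling}
\author{Claude}
\date{Autonomous unpublished manuscript}

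\begin{abstract}
Let $u\ge0$ be an energy solution of $\Delta u+\kappa f(u)=0$ in $\R^n$, $n\ge3$. Ciraolo, Cozzi \& Gatti proved that, under a uniform decay assumption, $u$ is radial up to an error which is logarithmic in the deficit of $\kappa$. We show that the error is linear in the energy norm, and we find the optimal powers for pointwise symmetry and monotonicity.

We then remove the decay assumption. For bounded solutions of bounded energy, the linear estimate holds around each bubble, in every dimension. When the bubbles have comparable heights, we also determine the optimal bound for the distance of $u$ from a sum of radial functions. It is linear only for $n=3$.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Gidas, Ni \& Nirenberg \cite{gnn}, under suitable assumptions on $f$, a positive solution of
\begin{equation}\label{eq:kappa}
\Delta u+\kappa(x)f(u)=0\quad\text{in }\R^n
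\end{equation}
which decays at infinity is radial and radially decreasing, provided $\kappa$ is a positive constant. In this paper we determine how far from radial an energy solution can be when $\kappa$ is only close to a constant.

We first recall what is known, and then present our results in two parts, according to whether bubbling is excluded or allowed. Throughout, $n\ge3$, $2^*=\frac{2n}{n-2}$, $p=2^*-1$, and $\nm{\cdot}_q$ is the norm of $L^q(\R^n)$. The space $\D$ consists of the $v\in L^{2^*}$ with $\nabla v\in L^2$, and $S$ is the best constant in $S\nm v_{2^*}\le\nm{\nabla v}_2$. We write $u_\Theta=u\circ\Theta$, and a \emph{rotation about $\OO$} is any isometry $\Theta$ fixing $\OO$.

\subsection{Known quantitative results}
For $f(t)=t^p$ the exact solutions are explicit. Sharp estimates for the distance from one of them, or from a sum of them, are due to Ciraolo, Figalli \& Maggi \cite{cfm}, Figalli \& Glaudo \cite{fg}, and Deng, Sun \& Wei \cite{dsw}. Chen, Fan \& Liao \cite{cfl} treated $f(t)=t^q-t$. These works use the classification and the nondegeneracy of the solutions, neither of which is available for a general $f$.

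The general case was studied by Ciraolo, Cozzi \& Gatti \cite{ccg}, after the analogous problem in a ball \cite{ccpp}. They assume that $\kappa\ge0$ is bounded, that $f$ is locally Lipschitz, that $u\in\D$, and that
\begin{equation}\label{eq:ccg}
|f(t)|\le f_0t^p,\quad f'(t)\le Lt^{p-1}\ \text{ on }[0,C_0],\qquad 0\le u(x)\le\frac{C_0}{1+|x|^{n-2}} .
\end{equation}
Set $\delta_f=\inf_{t\in\R}\nm{(\kappa-t)f(u)}_{(2^*)'}$. Theorem 1.1 of \cite{ccg} gives, for $\delta_f\in(0,1)$, a point $\OO$ such that
\[
\nm{\nabla(u-u_\Theta)}_2+\nm{u-u_\Theta}_\infty\le C|\log\delta_f|^{-\frac{n-2}{12}}
\]
for all rotations about $\OO$. If $\kappa\in C^1$, it also bounds the radial derivative $\partial_ru$ from above by the same quantity plus $C\nm{\nabla\kappa}_\infty$. Later works concern the $p$-Laplacian, again with logarithmic rates \cite{gatti}, and the fractional Laplacian in a ball, with a H\"older rate \cite{sx}. We know of no earlier power rate under \eqref{eq:ccg}.

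\subsection{Sharp results in the absence of bubbling}
We work with the more general equation
\begin{equation}\label{eq:main}
-\Delta u=f(u)+g\quad\text{in }\R^n,\qquad u\in\D,\qquad 0\le u\le C_0,
\end{equation}
where, for some $L,\Lambda>0$,
\begin{equation}\label{eq:f}
f\in C^{0,1}([0,C_0]),\qquad f(0)=0,\qquad -\Lambda\le f'(t)\le Lt^{p-1}\quad\text{a.e.}
\end{equation}
This allows, for instance, $f(t)=t^q-t$ with $q>1$. Our deficits are
\[
\delta=\nm g_{(2^*)'}\qquad\text{and}\qquad\delta_*=\nm g_{(\D)'}\le\delta/S .
\]
Define $\eps_0>0$ by $L(3\eps_0)^{p-1}=S^2/4$.

\begin{theorem}\label{th:one}
Assume \eqref{eq:main}--\eqref{eq:f} and, for some $R\ge1$,
\begin{equation}\label{eq:tight}
\nm u_{L^{2^*}(\R^n\setminus B_R)}\le\eps_0 .
\end{equation}
Then there is a point $\OO$ such that, for every rotation $\Theta$ about $\OO$,
\begin{equation}\label{eq:lin}
\nm{\nabla(u-u_\Theta)}_2\le C\delta_* .
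\end{equation}
If $g$ is bounded, then also
\begin{equation}\label{eq:point}
\nm{u-u_\Theta}_\infty\le C\Big(\delta_*+\delta_*^{\frac4{n+2}}\nm g_\infty^{\frac{n-2}{n+2}}\Big),\qquad
\partial_ru\le C\Big(\delta_*+\delta_*^{\frac2{n+2}}\nm g_\infty^{\frac n{n+2}}\Big),
\end{equation}
where $r=|x-\OO|>0$. The constant $C$ depends only on $n$, $C_0$, $L$, $\Lambda$, and $R$.
\end{theorem}

In the setting of \cite{ccg}, the infimum defining $\delta_f$ is attained at some $t\in[\inf\kappa,\sup\kappa]$. We may take $tf$ as the nonlinearity and $g=(\kappa-t)f(u)$. Then $\delta=\delta_f$ and $\delta+\nm g_\infty\le C\osc\kappa$, while \eqref{eq:tight} follows from \eqref{eq:ccg}. This gives the following.

\begin{corollary}\label{cor}
Under the assumptions of \cite[Theorem 1.1]{ccg} recalled above, if $\delta_f\le1$ there is a point $\OO$ for which
\[
\nm{\nabla(u-u_\Theta)}_2\le C\delta_f,\qquad\nm{u-u_\Theta}_\infty\le C\delta_f^{\frac4{n+2}},\qquad\partial_ru\le C\delta_f^{\frac2{n+2}} .
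\]
The three left-hand sides are also at most $C\osc\kappa$. Here $C$ depends only on $n$, $C_0$, $f_0$, $L$, $\nm f_{C^{0,1}([0,C_0])}$, and $\nm\kappa_\infty$.
\end{corollary}

In particular, almost monotonicity requires no regularity of $\kappa$.

As in \cite{ccg}, we use moving planes in the integral form of \cite{dr}, together with the small-measure principle of \cite{bn}. The logarithm in \cite{ccg} comes from a Harnack chain whose length depends on the deficit. We instead compare the negative part of the reflected difference with its positive part, so that Harnack's inequality is needed only on a fixed set. The center is found by iterating reflections, an idea taken from \cite{cfmn,ccg}. For linear estimates by moving planes in geometric problems, see \cite{cms,cv}.

\subsection{Sharp results in the presence of bubbling}
Without \eqref{eq:tight}, estimate \eqref{eq:lin} is false, because a sum of two distant solutions has small deficit. Nevertheless, the linear rate survives around each bubble, with no assumption on the decay or on the position of the others.

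\begin{theorem}\label{th:local}
Assume \eqref{eq:main}--\eqref{eq:f}, $\nm{\nabla u}_2\le M$, and $\nm g_\infty\le\Lambda$. For every $\eta>0$ there is $R_\eta=R_\eta(n,M,\eta)$ with the following property. If $u(x_0)\ge\eta$ and $R\ge1$, there is a point $\OO\in B_{R_\eta}(x_0)$ such that
\begin{equation}\label{eq:local}
\nm{u-u_\Theta}_{H^1(B_R(\OO))}\le C\delta
\end{equation}
for every rotation $\Theta$ about $\OO$. The constant $C$ depends only on $n$, $C_0$, $L$, $\Lambda$, $M$, $\eta$, and $R$.
\end{theorem}

The proof tests the equation with the velocity of a continuous Steiner symmetrization, in the spirit of Brock \cite{brock}. It is essential that the speed be bounded. The sign of the resulting term comes from a pairwise comparison of intervals, as in Carrillo, Hittmeir, Volzone \& Yao \cite{chvy}, and it is exploited through the truncation argument of Boccardo \& Gallou\"et \cite{bg}. A localized quantitative form of Brock's argument also appears in the work of Yang \cite{yang} on isolated singularities.

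Globally, $u$ should be compared with a sum of radial functions. The correct rate turns out to be
\[
\zeta_n(\delta)=\begin{cases}\delta&\text{if }n=3,\\ \delta\,|\log\delta|^{1/2}&\text{if }n=4,\\ \delta^{\frac{n+2}{2(n-1)}}&\text{if }n\ge5.\end{cases}
\]

\begin{theorem}\label{th:sum}
There is a dimensional constant $\eps_n>0$ for which the following holds. In addition to the hypotheses of Theorem \ref{th:local}, assume that $|f'(t)|\le Lt^{p-1}$, that $|g|\le\Lambda u^p$, and that, for some $\eta>0$,
\begin{equation}\label{eq:H}
\nm{\Delta u/u}_{L^{n/2}(\{0<u<\eta\})}\le\eps_n .
\end{equation}
If $0<\delta\le\delta_0$, there are $N\le C$ points $\OO_i$ with
\[
u(\OO_i)\ge\eta/2,\qquad|\OO_i-\OO_j|\ge C^{-1}\delta^{-\frac1{n-1}}\quad\text{for }i\ne j,
\]
and functions $V_i\in\D$, radial and decreasing about $\OO_i$, such that
\[
\Big\lVert\nabla\Big(u-\sum_{i=1}^NV_i\Big)\Big\rVert_2\le C\zeta_n(\delta).
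\]
The constants $\delta_0$ and $C$ depend only on $n$, $C_0$, $L$, $\Lambda$, $M$, and $\eta$.
\end{theorem}

Condition \eqref{eq:H} rules out bubbles of height much smaller than $\eta$. It holds for small $\eta$ if $u\le C_0\sum_{j=1}^N(1+|x-z_j|)^{2-n}$, wherever the points $z_j$ are. For \eqref{eq:kappa} with $f(t)=o(t^p)$ as $t\to0$, it follows from the energy bound alone. The rates differ from those of \cite{fg,dsw} because a general $f$ has no scaling invariance. Two bubbles at distance $D$ may then be obstructed only by their mutual attraction, which has size $D^{1-n}$.

\begin{theorem}\label{th:opt}
Let $n\ge3$. None of the three powers of $\delta_f$ in Corollary \ref{cor}, nor $\delta$ in Theorem \ref{th:local}, nor $\zeta_n(\delta)$ in Theorem \ref{th:sum}, can be replaced by a function of smaller order at $0$.
\end{theorem}

We point out three limitations. The constant in Theorem \ref{th:one} is computable, but those in Theorems \ref{th:local} and \ref{th:sum} are obtained by compactness. When \eqref{eq:H} fails we prove only the local estimate \eqref{eq:local}. Finally, we do not consider the non-energy solutions of \cite[Theorem 1.2]{ccg}.

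\renewcommand\thesubsection{\bfseries Step \arabic{subsection}}

\section{Proof of Theorem \ref{th:one}}

In this section a constant is \emph{universal} if it depends only on $n$, $C_0$, $L$, $\Lambda$, and $R$. The letters $C$ and $c$ denote positive universal constants, and $K=LC_0^{p-1}$.

\subsection{Preliminary observations.}
We prove the estimates with $\delta_*$ replaced by an arbitrary positive number $\beta\ge\delta_*$. The center will lie in $[-R,R]^n$, so the case $\delta_*=0$ follows by letting $\beta\to0$. Test functions in $\D$ are justified by multiplying them by cutoffs and using the upper bound on $f'$ before removing the cutoffs.

For $\omega\in\Sn$ and $\lambda\in\R$, let $\Sigma_{\omega,\lambda}=\{x\cdot\omega>\lambda\}$, let $\Rf_{\omega,\lambda}$ be the reflection across its boundary, and let $u_{\omega,\lambda}=u\circ\Rf_{\omega,\lambda}$. We shall find $\OO$ such that
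\begin{equation}\label{eq:claim}
\nm{\nabla(u-u_{\omega,\lambda})_+}_{L^2(\Sigma_{\omega,\lambda})}\le C\beta\quad\text{for all }\omega\in\Sn\text{ and }\lambda\ge\omega\cdot\OO .
\end{equation}
Applied to $\omega$ and $-\omega$, this proves \eqref{eq:lin} for reflections fixing $\OO$. Every rotation about $\OO$ is a product of at most $n$ of them, so \eqref{eq:lin} follows.

Testing the equation with $u$ gives $\nm{\nabla u}_2^2\le L\nm u_{2^*}^{2^*}+\beta\nm{\nabla u}_2$, and $\nm u_{2^*}\le C$ by \eqref{eq:tight}. If $\beta\ge1$ or $\nm u_{2^*}\le3\eps_0$, we get $\nm{\nabla u}_2\le C\beta$, and \eqref{eq:claim} holds with $\OO=0$. We may therefore assume
\begin{equation}\label{eq:mass}
\nm{\nabla u}_2\le C\qquad\text{and}\qquad\nm u_{L^{2^*}(B_R)}\ge2\eps_0 .
\end{equation}

\subsection{The energy inequalities.}
Fix $\omega$ and drop it from the notation. The function $w=u_\lambda-u$ vanishes on $\partial\Sigma_\lambda$ and solves
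\[
-\Delta w=c_\lambda w+h\quad\text{in }\Sigma_\lambda,\qquad-\Lambda\le c_\lambda\le L\max\{u,u_\lambda\}^{p-1}\le K,
\]
where $c_\lambda$ is a difference quotient of $f$ and $\nm h_{(\D)'}\le2\beta$. Set
\[
a(\lambda)=\nm{\nabla w_-}_{L^2(\Sigma_\lambda)},\qquad b(\lambda)=\nm{\nabla w_+}_{L^2(\Sigma_\lambda)} .
\]
Both functions are continuous, because translations and $v\mapsto v_\pm$ are continuous in $\D$.

For $|\lambda|\le\sqrt nR$, let $\Omega=\Sigma_\lambda\cap B_{2\sqrt nR}(\lambda\omega)$. Both $u$ and $u_\lambda$ have $L^{2^*}(\Sigma_\lambda\setminus\Omega)$-norm at most $\eps_0$. We test with $w_-$ and $w_+$, and use the inequalities of H\"older and Sobolev outside $\Omega$. This yields
\begin{equation}\label{eq:ab}
\tfrac34a^2\le K\int_\Omega w_-^2+2\beta a,\qquad\tfrac34b^2\le K\int_\Omega w_+^2+2\beta b .
\end{equation}
For any $\lambda\ge R$ the first inequality holds without the integral, since $\Sigma_\lambda$ misses $B_R$. The same is true of the second when $\lambda\le-R$. Hence
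\begin{equation}\label{eq:ends}
a(\lambda)\le4\beta\ \text{ for }\lambda\ge R,\qquad b(-R)\le4\beta .
\end{equation}
Moreover, if $m_0$ is defined by $Km_0^{2/n}=S^2/4$, then \eqref{eq:ab} shows that
\begin{equation}\label{eq:small}
|\Omega\cap\{w<0\}|\le m_0\quad\Longrightarrow\quad a\le4\beta .
\end{equation}

\subsection{A small negative part is of the order of the deficit.}
We claim that there is a universal $\theta\in(0,1/4]$ such that, for $|\lambda|\le R$,
\begin{equation}\label{eq:gap}
a+\beta\le\theta b\quad\Longrightarrow\quad a\le4\beta .
\end{equation}
Assume that $a+\beta\le\theta b$. By \eqref{eq:ab}, $\nm{w_+}_{L^2(\Omega)}\ge cb$. On the other hand, $\nm{w_+}_{L^2(E)}\le S^{-1}|E|^{1/n}b$ for every $E\subset\Omega$. Thus there is a universal $\sigma>0$ for which the convex set $Q=\{x\in\Omega:\dist(x,\partial\Omega)\ge\sigma\}$ satisfies
\[
|\Omega\setminus Q|\le m_0/2\qquad\text{and}\qquad\nm{w_+}_{L^2(Q)}\ge cb .
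\]
Interpolation with $\nm{w_+}_{L^{2^*}(Q)}\le b/S$ gives $\int_Qw_+\ge cb$.

Let $z\in w_-+H^1_0(\Omega)$ solve $-\Delta z+\Lambda z=(c_\lambda+\Lambda)w_--h$ in $\Omega$. Then $\nm z_{H^1(\Omega)}\le C(a+\beta)\le C\theta b$. The function $v=w+z$ equals $w_+$ on $\partial\Omega$, and
\[
-\Delta v+\Lambda v=(c_\lambda+\Lambda)w_+\ge0\quad\text{in }\Omega .
\]
So $v$ is a non-negative supersolution, and $\int_Qv\ge(c-C\theta)b$. For small $\theta$, the weak Harnack inequality \cite[Theorem 8.18]{gt}, applied along a universal number of balls, gives $v\ge cb$ in $Q$. Hence $z\ge cb$ in $Q\cap\{w<0\}$, and this set has measure at most $C\theta^2$. We choose $\theta$ with $C\theta^2\le m_0/2$ and obtain \eqref{eq:gap} from \eqref{eq:small}.

\subsection{Almost symmetry in one direction.}
Define
\[
\lambda_\star=\lambda_\star(\omega)=\inf\{\lambda\ge-R:\ a\le5\beta\text{ on }[\lambda,+\infty)\} .
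\]
By \eqref{eq:ends}, $|\lambda_\star|\le R$. If $\lambda_\star=-R$, then $b(\lambda_\star)\le4\beta$. Otherwise $a(\lambda_\star)=5\beta$ by continuity, and \eqref{eq:gap} forces $b(\lambda_\star)\le6\beta/\theta$. In both cases,
\begin{equation}\label{eq:onedir}
\nm{u-u_{\omega,\lambda_\star}}_{2^*}\le C\nm{\nabla(u-u_{\omega,\lambda_\star})}_2\le C\beta .
\end{equation}

\subsection{The approximate center.}
Let $\OO=(\lambda_\star(e_1),\dots,\lambda_\star(e_n))$. The product $P$ of the reflections $\Rf_{e_j,\lambda_\star(e_j)}$ is the map $x\mapsto2\OO-x$. For $\omega\in\Sn$, a direct computation shows that
\begin{equation}\label{eq:T}
T=(\Rf_{\omega,\lambda_\star(\omega)}P)^2\quad\text{is the translation by }4d\omega,\qquad d=\lambda_\star(\omega)-\omega\cdot\OO .
\end{equation}
As $T$ is a product of $2n+2$ reflections satisfying \eqref{eq:onedir}, we have $\nm{u-u\circ T^k}_{2^*}\le Ck\beta$ for all $k\ge1$. If $d\ne0$, take $k=\lceil R/(2|d|)\rceil$, which is at most $C/|d|$ since $|d|\le C$. Then $T^k(B_R)$ misses $B_R$, so \eqref{eq:tight} and \eqref{eq:mass} give $\eps_0\le Ck\beta$. Therefore $|d|\le C\beta$.

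For $\lambda\ge\lambda_\star$, claim \eqref{eq:claim} holds by the definition of $\lambda_\star$. For $\omega\cdot\OO\le\lambda<\lambda_\star$, we have $\nm{u_\lambda-u_{\lambda_\star}}_2\le2|d|\nm{\nabla u}_2\le C\beta$. With \eqref{eq:onedir}, this gives $\nm w_{L^2(\Omega)}\le C\beta$, and \eqref{eq:claim} follows from \eqref{eq:ab}.

\subsection{Pointwise symmetry and monotonicity.}
If $v\ge0$ and $-\Delta v\le Kv+A$ in $B_\rho(x)$, with $\rho\le1$ and $A\ge0$, then by \cite[Theorem 8.17]{gt}
\begin{equation}\label{eq:lmp}
\sup_{B_{\rho/2}(x)}v\le C\big(\rho^{1-\frac n2}\nm v_{L^{2^*}(B_\rho(x))}+\rho^2A\big).
\end{equation}
Let $g$ be bounded, so that $u\in C^1$ and $u\to0$ at infinity. For $\lambda\ge\omega\cdot\OO$, let $v$ be $(u-u_{\omega,\lambda})_+$ in $\Sigma_{\omega,\lambda}$ and zero elsewhere. By Kato's inequality, $-\Delta v\le Kv+2\nm g_\infty$ in $\R^n$. So \eqref{eq:claim} and \eqref{eq:lmp} give
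\[
m:=\sup v\le C\big(\rho^{1-\frac n2}\beta+\rho^2\nm g_\infty\big)\quad\text{for all }\rho\in(0,1].
\]
Put $s=x\cdot\omega-\lambda$. In the slab $\{0<s<\rho\}$, the maximum principle yields $v\le ms/\rho+(Km+2\nm g_\infty)s(\rho-s)/2$. Dividing by $s$ and letting $s\to0$, we find
\[
\partial_\omega u\le C\big(\rho^{-\frac n2}\beta+\rho\nm g_\infty\big)\quad\text{on }\partial\Sigma_{\omega,\lambda}.
\]
Choose $\rho=\min\{1,(\beta/\nm g_\infty)^{2/(n+2)}\}$. Two points at the same distance from $\OO$ are exchanged by a reflection fixing $\OO$, so the bound on $m$ is the first estimate in \eqref{eq:point}. The second follows by taking $\omega=(x-\OO)/|x-\OO|$ and $\lambda=\omega\cdot x$. \qed

\section{Proof of Theorem \ref{th:local}}

We first record the classical description of exact solutions.

\begin{lemma}\label{lem:exact}
Let $U\not\equiv0$ satisfy \eqref{eq:main}--\eqref{eq:f} with $g=0$. Then, up to a translation, $U$ is radial, $U'(r)<0$ for $r>0$, and $f(U(0))>0$.
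\end{lemma}

\begin{proof}
Condition \eqref{eq:tight} holds for some $R$, so $U$ is radial and non-increasing by Theorem \ref{th:one}. In $\{x_n>0\}$, the function $-\partial_nU\ge0$ solves a linear equation with bounded potential. By the strong maximum principle it is positive there. By Hopf's lemma, $f(U(0))=-n\partial_{nn}U(0)>0$.
\end{proof}

Consider a sequence $(f_k,g_k,u_k)$ satisfying the hypotheses of Theorem \ref{th:local} with fixed constants and with $\delta_k\to0$. The $u_k$ and their Laplacians are uniformly bounded. If $u_k(x_k)\ge\eta$, then along a subsequence $f_k\to f_\infty$ uniformly and $u_k(\cdot+x_k)\to U$ in $C^1_\loc$, where $U$ is as in Lemma \ref{lem:exact}. If $\xi$ is the center of $U$, then $U\ge\eta$ in $B_{|\xi|}(\xi)$. Since $\nm U_{2^*}\le M/S$, we get $|\xi|\le R_\eta-1$ for some $R_\eta=R_\eta(n,M,\eta)$.

The left-hand side of \eqref{eq:local} is bounded in terms of the data. So, arguing by contradiction, we see that Theorem \ref{th:local} is a consequence of the following statement.

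\begin{proposition}\label{prop}
For a sequence as above, suppose that $u_k\to U$ in $C^1_\loc$, where $U\not\equiv0$ is radial about the origin. For every $R\ge1$ there are points $\OO_k\to0$ and a constant $C$, independent of $k$, such that \eqref{eq:local} holds for $u_k$, $\OO_k$, and $\delta_k$ when $k$ is large.
\end{proposition}

In the proof we omit the index $k$, which is always large. A small $\sigma>0$ will be fixed in Step 5, independently of $k$. Constants may depend on the data, $U$, $R$, and $\sigma$, but not on $k$ or on the direction $\omega$.

\subsection{Preliminary observations.}
The function $u$ is uniformly Lipschitz and lies in $L^{2^*}$, so it tends to $0$ at infinity. Since $f(u)\le Lu^p$, testing with $u$ gives $\int|f(u)|u\le C$. As $|f(u)|\le Cu$, we deduce $\nm{f(u)}_2\le C$. Also $\nm g_2\le C$ by interpolation. Thus $\nm{\Delta u}_2\le C$, and
\begin{equation}\label{eq:force}
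\int|g||\nabla u|\le\delta\nm{\nabla u}_{2^*}\le C\delta .
\end{equation}

Fix $\omega\in\Sn$ and write $x=(y,s)$ with $s=x\cdot\omega$. A \emph{chord} is a triple $(y,t,I)$, where $t>0$ and $I=(a_I,b_I)$ is a connected component of $\{s:u(y,s)>t\}$. Let $m_I$ be the midpoint of $I$. If $\partial_su(x)\ne0$, then $s$ is an endpoint of exactly one chord $(y,u(x),I(x))$, and we set $m(x)=m_{I(x)}$.

Let $G=B_{R+3}\cap\{s>\sigma\}$. We use Lemma \ref{lem:exact} and the $C^1$ convergence. For $|y|\le R+3$ and $\sigma/2\le|s|\le R+4$, the derivative $\partial_su$ has the sign of $-s$, and $|\partial_su|\ge c$. Moreover, for $x=(y,s)\in G$,
\[
u(y,-R-4)<u(x)<\min_{|s'|\le\sigma/2}u(y,s') .
\]
Hence $I(x)=(\alpha(x),s)$ with $-R-4<\alpha(x)<-\sigma/2$. By the implicit function theorem $|\nabla\alpha|\le C$ in $G$, and $m=(\alpha+s)/2\to0$ uniformly in $G$. The map $x\mapsto(y,u(x))$ is injective in $G$, with Jacobian at least $c$ in absolute value, and $u\ge c$ in $G$.

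\subsection{A test function with a sign.}
Let $\phi:\R\to\R$ be bounded, non-decreasing, and $1$-Lipschitz. We claim that
\begin{equation}\label{eq:key}
\int_G|\nabla\phi(m)|^2\le C\nm\phi_\infty\delta .
\end{equation}
Define $\psi=\phi(m)\partial_su\in L^2(\R^n)$, with $\psi=0$ where $\partial_su=0$. For $\eps>0$, put $u_\eps=(u-\eps)_+$ and $\psi_\eps=\psi\chi_{\{u>\eps\}}$. Let $\nu$ be the measure on the chords with $t>\eps$ given by $dy\,dt$ times the counting measure. By the area formula and Sard's theorem on each line, $\nu$ has finite mass $\frac12\int|\partial_su_\eps|$, and
\begin{equation}\label{eq:area}
\int h\psi_\eps\,dx=\int\phi(m_I)\big(h(y,a_I)-h(y,b_I)\big)\,d\nu\quad\text{for every continuous }h .
\end{equation}
This vanishes when $h$ is a function of $u$. In particular $\int u_\eps\psi_\eps=0$ and, letting $\eps\to0$, $\int f(u)\psi=0$. By \eqref{eq:force},
\begin{equation}\label{eq:upper}
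\int\psi\,\Delta u=-\int g\psi\le C\nm\phi_\infty\delta .
\end{equation}

Let $A_\tau v(x)$ be the average of $v$ over $B_\tau(x)$. For two chords $(y,t,I)$ and $(y',t',J)$, set $\ell=(\tau^2-|y-y'|^2)_+^{1/2}$ and
\[
F=|J\cap(a_I-\ell,a_I+\ell)|-|J\cap(b_I-\ell,b_I+\ell)| .
\]
This bounded function has three properties.
\begin{itemize}
\item[(i)] It changes sign when the chords are exchanged. Indeed, $-F$ is the derivative at $e=0$ of the area of $\{(s,s')\in(I+e)\times J:|s-s'|<\ell\}$.
\item[(ii)] $(m_I-m_J)F\ge0$, because $|J\cap(s-\ell,s+\ell)|$ is a non-increasing function of $|s-m_J|$.
\item[(iii)] If $|a_I-a_J|\le\ell$, $|b_I-b_J|\le\ell$, and $|J|\ge2\ell$, then $F=2(m_I-m_J)$.
\end{itemize}
We apply \eqref{eq:area} to $h=A_\tau u_\eps$, write $u_\eps$ by the layer-cake formula, and symmetrize by (i):
\[
\int(A_\tau u_\eps-u_\eps)\psi_\eps=\frac1{|B_\tau|}\iint\phi(m_I)F\,d\nu\,d\nu=\frac1{2|B_\tau|}\iint\big(\phi(m_I)-\phi(m_J)\big)F\,d\nu\,d\nu .
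\]
The last integrand is non-negative by (ii). So we may keep only the pairs $I=I(x)$, $J=I(x')$ with $x,x'\in G$ and $|x-x'|<c\tau$. For small $c$, $\tau$, and $\eps$, these pairs satisfy the hypotheses of (iii), by Step 1. Changing variables and using the properties of $\phi$, we get
\[
\int(A_\tau u_\eps-u_\eps)\psi_\eps\ge\frac c{\tau^n}\iint_{\{x,x'\in G,\ |x-x'|<c\tau\}}\big(\phi(m(x))-\phi(m(x'))\big)^2dx\,dx' .
\]
Since $\nm{A_\tau v-v}_2\le\tau\nm{\nabla v}_2$, the left-hand side tends to $\int(A_\tau u-u)\psi$ as $\eps\to0$. We then divide by $\tau^2$ and let $\tau\to0$. On the left, $\tau^{-2}(A_\tau u-u)\to\Delta u/(2n+4)$ in $L^2$. On the right we use Fatou's lemma. The result is $\int\psi\Delta u\ge c\int_G|\nabla\phi(m)|^2$, which with \eqref{eq:upper} proves \eqref{eq:key}.

\subsection{Almost symmetry away from a thin slab.}
Let $\lambda=\lambda(\omega)$ be a median of $m$ in $G$, so that $\lambda\to0$ uniformly in $\omega$. For $\vartheta>0$, take $\phi(t)=\max\{-\vartheta,\min\{t-\lambda,\vartheta\}\}$. Then $\phi(m)$ has median zero in the convex set $G$. By \eqref{eq:key} and the Sobolev--Poincar\'e inequality, $\nm{\phi(m)}_{L^{2^*}(G)}^2\le C\vartheta\delta$. Hence
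\[
|G\cap\{|m-\lambda|\ge\vartheta\}|\le C\min\big\{1,(\delta/\vartheta)^{\frac n{n-2}}\big\},
\]
and integration in $\vartheta$ gives $\int_G|m-\lambda|\le C\delta$. In $G$ we have $u(y,s)=u(y,2m-s)$, so $|u-u_{\omega,\lambda}|\le C|m-\lambda|$ there. The function $|u-u_{\omega,\lambda}|$ is invariant under $\Rf_{\omega,\lambda}$, and we conclude that
\begin{equation}\label{eq:slab}
\int_{B_{R+2}\cap\{|x\cdot\omega|>2\sigma\}}|u-u_{\omega,\lambda(\omega)}|\le C\delta .
\end{equation}

\subsection{The approximate center.}
Let $\OO=(\lambda(e_1),\dots,\lambda(e_n))$ and $d=\lambda(\omega)-\omega\cdot\OO$. Both tend to zero. As in \eqref{eq:T}, the translation by $4d\omega$ is a product of $2n+2$ reflections of the form $\Rf_{\omega_j,\lambda(\omega_j)}$.

Let $E$ be the set of $x\in B_1\cap\{x\cdot\omega>1/2\}$ whose image under the first $j-1$ reflections lies outside $\{|x\cdot\omega_j|\le2\sigma\}$, for every $j$. We have removed $2n+2$ slabs of width $4\sigma$, so $|E|\ge c$ if $\sigma$ is below a dimensional constant. All these images lie in $B_2$. Thus \eqref{eq:slab} gives
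\[
\int_E|u(x+4d\omega)-u(x)|\,dx\le C\delta .
\]
Since $\partial_\omega u\le-c$ in $B_2\cap\{x\cdot\omega>1/4\}$, it follows that $|d|\le C\delta$. We move the origin to $\OO$. By \eqref{eq:slab} and the Lipschitz bound on $u$,
\begin{equation}\label{eq:slab2}
\int_{B_{R+1}\cap\{|x\cdot\omega|>3\sigma\}}|u-u_{\omega,0}|\le C\delta\quad\text{for all }\omega\in\Sn .
\end{equation}

\subsection{From reflections to rotations.}
For $|x|=r$, the map $\omega\mapsto\Rf_{\omega,0}x$ is $Cr$-Lipschitz. It sends $\{\omega:|x\cdot\omega|>3\sigma\}$ onto $\Gamma_x=\partial B_r\cap\{|x'-x|>6\sigma\}$. Integrating \eqref{eq:slab2} in $\omega$ and using the area formula, we obtain
\[
\int_{B_{R+1}}H\le C\delta,\qquad\text{where }H(x)=|x|^{1-n}\int_{\Gamma_x}|u(x)-u(x')|\,d\mathcal H^{n-1}(x') .
\]
If $r\ge\sigma'=C_n\sigma$, with $C_n$ dimensional, then $\Gamma_x\cap\Gamma_{\Theta x}$ covers at least half of $\partial B_r$. Averaging the triangle inequality over this set gives $|u(x)-u(\Theta x)|\le C(H(x)+H(\Theta x))$. So $v=u-u_\Theta$ satisfies $\nm v_{L^1(B_{R+1}\setminus B_{\sigma'})}\le C\delta$.

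Now $|\Delta v|\le(K+\Lambda)|v|+|g|+|g_\Theta|$. The interior $W^{2,(2^*)'}$ estimate and Sobolev's embedding give, with $C_1$ independent of $\sigma$,
\[
\nm v_{H^1(B_R)}\le C_1\big(\nm v_{L^1(B_{R+1})}+\delta\big)\le C\delta+C_1|B_{\sigma'}|^{1/2}\nm v_{L^2(B_{\sigma'})} .
\]
We fix $\sigma$ so small that $\sigma'\le1$ and $C_1|B_{\sigma'}|^{1/2}\le1/2$, and absorb the last term. This proves Proposition \ref{prop} and Theorem \ref{th:local}. \qed

\section{Proof of Theorem \ref{th:sum}}

It suffices to show that every sequence satisfying the hypotheses, with $0<\delta_k\to0$, has a subsequence along which the conclusion holds with $C$ independent of $k$. We again omit $k$, and we pass to subsequences freely. Let $\Gamma$ be the fundamental solution of $-\Delta$, let $\NN h=\Gamma*h$, and let $\jp x=1+|x|$.

\subsection{Locating the bubbles.}
The set $\{u\ge\eta\}$ is non-empty. Otherwise \eqref{eq:H} and Sobolev's inequality give $u=0$, and then $\delta=0$. As $u$ is uniformly Lipschitz and bounded in $L^{2^*}$, this set is covered by a bounded number of balls of radius $2$ centered in it. We merge the centers which stay at bounded distance, and then shift each of them by a bounded vector. In this way we obtain $N$ points $z_i$, whose mutual distances diverge, and a fixed $R_0$ such that
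\[
\{u\ge\eta\}\subset\bigcup_iB_{R_0}(z_i),\qquad u(\cdot+z_i)\to U_i\ \text{ in }C^1_\loc .
\]
Here $U_i$ is an exact solution for $f_\infty$, radial about $0$, with $U_i(0)\ge\eta$.

Let $R_1\ge1$ be a large number, to be fixed in Step 4. Proposition \ref{prop} gives points $\OO_i=z_i+o(1)$. Write $r_i=|x-\OO_i|$ and let $\bar v_i$ denote the spherical average of a function $v$ about $\OO_i$. Averaging \eqref{eq:local} over $\Theta$, we get
\begin{equation}\label{eq:core}
\nm{u-\bar u_i}_{L^2(B_{R_1}(\OO_i))}\le C_{R_1}\delta .
\end{equation}
Constants without the subscript $R_1$ do not depend on it.

\subsection{Decay away from the centers.}
We show that
\begin{equation}\label{eq:decay}
u\le C\sum_i\jp{x-\OO_i}^{2-n} .
\end{equation}
Write $-\Delta u=h+Wu$, where $h=-\Delta u\,\chi_{\{u\ge\eta\}}$. Then $\nm W_{n/2}\le\eps_n$ and $|W|\le Cu^{p-1}$. Let $q=\frac{n+1}{n-2}$. By the Hardy--Littlewood--Sobolev inequality, for small $\eps_n$ the map $v\mapsto\NN(Wv)$ has norm at most $1/2$ on both $L^q$ and $L^{2^*}$. Since $u=\NN h+\NN(Wu)$, the Neumann series gives $\nm u_q\le2\nm{\NN h}_q\le C$.

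Suppose that $\rho=\frac12\min_i|x-z_i|\ge R_0$, and let $\tilde u(y)=\rho^{\frac{n-2}2}u(x+\rho y)$. In $B_1$ we have $-\Delta\tilde u=\tilde W\tilde u$, with $\nm{\tilde W}_{L^{n/2}}\le\eps_n$, $|\tilde W|\le C\tilde u^{p-1}$, and $\nm{\tilde u}_{L^{2^*}}\le C$. For small $\eps_n$, one step of Moser's iteration bounds $\tilde u$ in $L^{(2^*)^2/2}(B_{3/4})$. Hence $\tilde W$ is bounded in $L^s(B_{3/4})$ for some $s>n/2$, and the local maximum principle gives $\tilde u(0)\le C\nm{\tilde u}_{L^q(B_1)}$; see \cite[Chapter 4]{hl}. That is, $u(x)\le C\rho^{-n/q}$. Therefore $|\Delta u|\le C\sum_i\jp{x-\OO_i}^{-np/q}$. Since $np/q>n$, convolution with $\Gamma$ proves \eqref{eq:decay}.

In particular $U_i\le C\jp x^{2-n}$. We next check that
\begin{equation}\label{eq:ai}
a_i:=\int f_\infty(U_i)=\lim_{r\to\infty}|\partial B_r|\,|U_i'(r)|>0 .
\end{equation}
Suppose that $a_i=0$ and let $\mu(r)=\sup_{\rho\ge r}\rho^{n-2}U_i(\rho)$. We integrate the radial equation twice from infinity, using $|f_\infty(U_i)|\le C\rho^{-4}U_i$. This gives $\mu(r)\le Cr^{-2}\mu(r)$, which is impossible for large $r$ because $U_i>0$.

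\subsection{The bubbles are far apart.}
Let $N\ge2$ and $D=\min_{i\ne j}|\OO_i-\OO_j|$. We claim that
\begin{equation}\label{eq:sep}
D^{1-n}\le C\delta .
\end{equation}
We use the balancing argument familiar from blow-up analysis, as in \cite{li}. Suppose that $\delta D^{n-1}\to0$ and, say, $D=|\OO_1-\OO_2|$. Let $J\supset\{1,2\}$ be the set of indices for which $(\OO_i-\OO_1)/D$ stays bounded, and let $y_i$ be the limits. They are at mutual distance at least $1$.

Set $v(y)=D^{n-2}u(\OO_1+Dy)$. By \eqref{eq:decay} and dominated convergence, $-\Delta v$ converges to the sum of the point masses $a_i$ at $y_i$, $i\in J$, and it tends to zero locally uniformly elsewhere. By \eqref{eq:decay} and Liouville's theorem,
\[
v\to v_\infty=\sum_{i\in J}a_i\Gamma(\cdot-y_i)\quad\text{in }C^1_\loc(\R^n\setminus\{y_i\}_{i\in J}).
\]
Let $F(t)=\int_0^tf$ and $B=B_{D/4}(\OO_i)$, with $i\in J$. By \eqref{eq:force},
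\[
\int_{\partial B}\Big(\partial_\nu u\,\nabla u-\tfrac12|\nabla u|^2\nu+F(u)\nu\Big)=-\int_Bg\nabla u=O(\delta).
\]
On $\partial B$ we have $|F(u)|\le CD^{-2n}$. Multiplying by $D^{n-1}$ and passing to the limit, we get
\[
0=\int_{\partial B_{1/4}(y_i)}\Big(\partial_\nu v_\infty\nabla v_\infty-\tfrac12|\nabla v_\infty|^2\nu\Big)=-a_i\sum_{j\in J\setminus\{i\}}a_j\nabla\Gamma(y_i-y_j),
\]
where the second equality follows by shrinking the sphere. Choose $i$ with $|y_i|$ maximal. Then $y_i\cdot\nabla\Gamma(y_i-y_j)<0$ for all $j\ne i$, contradicting \eqref{eq:ai}. This proves \eqref{eq:sep}.

\subsection{Construction of the radial functions.}
Let $B^i=B_{D/2}(\OO_i)$. If $N=1$, take $B^1=\R^n$ and discard all terms containing $D$. In $B^i$, both $u$ and $\bar u_i$ are at most $C\jp{x-\OO_i}^{2-n}$. Define
\[
V_i=\NN\big(f(\bar u_i)\chi_{B^i}\big),\qquad w=u-\sum_iV_i .
\]
Each $V_i$ is radial about $\OO_i$, and $|\nabla V_i|\le Cr_i^{1-n}$. After translation, $f(\bar u_i)\chi_{B^i}$ converges to $f_\infty(U_i)$ in $L^1$ and locally uniformly. By Lemma \ref{lem:exact} and \eqref{eq:ai}, its integral over every ball centered at $\OO_i$ is positive for large $k$. So $V_i$ is decreasing.

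With $E=\R^n\setminus\bigcup_iB^i$, we have
\[
-\Delta w=g+f(u)\chi_E+\sum_i\big(f(u)-f(\bar u_i)\big)\chi_{B^i} .
\]
By \eqref{eq:decay}, $\nm{f(u)\chi_E}_{(2^*)'}\le CD^{-\frac{n+2}2}$. For $j\ne i$, the oscillation of $V_j$ on a sphere $\{r_i=r\}\subset B^i$ is at most $CD^{1-n}r$. Hence
\[
|f(u)-f(\bar u_i)|\le Cr_i^{-4}\big(|w-\bar w_i|+D^{1-n}r_i\big)\quad\text{in }B^i\setminus B_{R_1}(\OO_i).
\]
We test the equation for $w$ with $w$. In $B_{R_1}(\OO_i)$ we use \eqref{eq:core}, and in the rest of $B^i$ we use Hardy's inequality $\nm{\bar w_i/r_i}_2\le\nm{w/r_i}_2\le C\nm{\nabla w}_2$. The outcome is
\[
\nm{\nabla w}_2\le C_{R_1}\delta+CD^{-\frac{n+2}2}+CD^{1-n}\Big(\int_1^Dr^{n-5}dr\Big)^{1/2}+CR_1^{-2}\nm{\nabla w}_2 .
\]
We fix $R_1$ so that the last term can be absorbed. The two middle terms are at most $C\zeta_n(D^{1-n})$, and \eqref{eq:sep} completes the proof. \qed

\section{Proof of Theorem \ref{th:opt}}

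\subsection{A bubble with a split peak.}
Let $U=(1+|x|^2/(n(n-2)))^{-\frac{n-2}2}$, so that $-\Delta U=U^p$ and $U=1-\frac{|x|^2}{2n}+O(|x|^4)$. Choose a non-negative $\mu\in C^\infty_c(\R^n)$ of unit mass, so concentrated near $e_1$ and $-e_1$ that $P=\NN\mu-\frac{|y|^2}{2n}$ satisfies
\[
P(\pm e_1)\ge2+\max_{\partial B_{1/2}(\pm e_1)}P .
\]
For small $\rho>0$, let $u(x)=U(x)+\rho^2(\NN\mu)(x/\rho)$. Then $U\le u\le CU$, and $u$ solves \eqref{eq:kappa} with $f(t)=t^p$ and $\kappa=(U^p+\mu(\cdot/\rho))/u^p\in[0,C]$. With $g=(\kappa-1)u^p$, the hypotheses of all our results hold uniformly in $\rho$, for small $\eta$. Moreover,
\[
\delta_f\le\delta\le\nm{\mu(\cdot/\rho)}_{(2^*)'}+C\nm{u-U}_{2^*}\le C\rho^{\frac{n+2}2} .
\]

Let $\OO$ be any point. For one of the two points $x=\pm\rho e_1$, it lies outside $\overline{B_{\rho/2}(x)}$, and $u\le u(x)-\rho^2$ on $\partial B_{\rho/2}(x)$. The segment from $\OO$ to $x$ meets this sphere, so $\partial_ru\ge2\rho$ somewhere. The sphere through $x$ centered at $\OO$ meets it too, so $u(x)-u_\Theta(x)\ge\rho^2$ for some rotation about $\OO$. Since $|\Delta u|\le C$, estimate \eqref{eq:lmp} in $B_{c\rho}(x)$ then gives
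\[
\nm{u-u_\Theta}_{L^{2^*}(B_\rho(x))}\ge c\rho^{\frac{n+2}2}\ge c\delta .
\]
This proves the optimality of Corollary \ref{cor} and of Theorem \ref{th:local}. It also settles Theorem \ref{th:sum} for $n=3$. Indeed, $\{u\ge\eta/2\}$ is bounded, so $N\le1$, and $\nm{u-u_\Theta}_{2^*}\le2\nm{u-V}_{2^*}$ for every $V$ radial about $\OO$.

\subsection{Two bubbles with a small deficit.}
Let $z_1=0$ and $z_2=De_1$, with $D$ large, and let $W=\sum_i\jp{x-z_i}^{2-n}$. Fix a smooth, radial, non-increasing $\mu\ge0$, supported in $B_1$ and equal to $1$ in $B_{1/2}$. We have $\NN(W^p)\le CW$. So, for a small $\eps>0$ independent of $D$, monotone iteration gives a solution of
\[
u=\NN\big(\eps\mu+\eps\mu(\cdot-z_2)+u^p\big),\qquad c\eps W\le u\le C\eps W,
\]
which is symmetric under the reflection exchanging $z_1$ and $z_2$.

In $B=B_{D/2}$, write $u=\NN((\eps\mu+u^p)\chi_B)+H$. From $0\le-\Delta u\le C\sum_i\jp{x-z_i}^{-n-2}$ we get $|\nabla H|\le CD^{1-n}$ in $B$. Thus, for a rotation $\Theta$ about $0$, the function $v=u-u_\Theta$ satisfies
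\[
|v|\le CD^{1-n}|x|+C\eps^{p-1}\NN\big(\jp\cdot^{-4}|v|\chi_B\big)\quad\text{in }B .
\]
As $\NN(\jp\cdot^{-3})$ is bounded, for small $\eps$ we deduce $|v|\le CD^{1-n}\jp x$. We now fix $\eps$. The spherical average $\bar u$ of $u$ about $0$ then satisfies
\begin{equation}\label{eq:ubar}
|u-\bar u|\le CD^{1-n}\jp x\quad\text{in }B .
\end{equation}

Since $-\Delta\bar u\ge\eps\mu$, the function $\bar u$ is decreasing, and $\bar u'\le-c$ on $[1/2,2]$. Define $b(\bar u(r))=\eps\mu(r)$ for $r\in[0,2]$, and extend $b$ to $[0,+\infty)$ by constants. Then $b$ is Lipschitz uniformly in $D$ and vanishes on $[0,\bar u(1)]$, with $\bar u(1)\ge c$. Hence $f(t)=t^p+b(t)$ satisfies $|f'(t)|\le Lt^{p-1}$, with $L$ independent of $D$.

By \eqref{eq:ubar} and $u\le CW$, we have $u\le\bar u(1)$ outside the balls $B_2(z_i)$. So $g=-\Delta u-f(u)$ is supported in these balls, and $|g|\le CD^{1-n}$ by \eqref{eq:ubar}. Thus $u$ solves \eqref{eq:kappa} with $\kappa=1+g/f(u)$, the hypotheses of Theorem \ref{th:sum} hold uniformly for small $\eta$, and
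\begin{equation}\label{eq:exdef}
\delta\le CD^{1-n} .
\end{equation}

\subsection{The distance from sums of radial functions.}
Let $n\ge4$. Centers as in Theorem \ref{th:sum} lie at bounded distance from $\{z_1,z_2\}$, with at most one near each $z_i$. Adding zero terms if necessary, we may suppose that $N=2$ and $|\OO_i-z_i|\le C$. Let $V_i\in\D$ be any functions radial about $\OO_i$, and let $w=u-V_1-V_2$. Write $r_i=|x-\OO_i|$ and $D'=|\OO_1-\OO_2|$.

We split $-\Delta u$ into its parts in the two half-spaces exchanged by the symmetry. They have equal masses and bounded first moments about the respective $\OO_i$. Expanding their potentials gives $u=A(r_1^{2-n}+r_2^{2-n})+O(r_1^{1-n})$ for $1\le r_1\le D/4$, with $c\le A\le C$. Therefore, for $C\le r_1\le D/4$,
\[
-\Delta u=u^p=\Phi(r_1,r_2)+O(r_1^{-n-3}),\qquad\Phi=A^p(r_1^{2-n}+r_2^{2-n})^p .
\]

Fix a non-zero, non-negative $\chi\in C_c^\infty((1,2)\times(-\frac12,\frac12))$. For $D^{1-\frac1{2n}}\le\rho\le D'/10$, let $\chi_\rho=\chi(r_1/\rho,(r_2-D')/\rho)$. On its support,
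\[
\partial_{r_1}\partial_{r_2}\Phi\ge c\rho^{-5}D^{1-n},
\]
and the distance $\varrho$ from the line through $\OO_1$ and $\OO_2$ is comparable to $\rho$. In the coordinates $(r_1,r_2,\theta)$, with $\theta\in\mathbb S^{n-2}$, the volume element is $j\,dr_1dr_2d\theta$, where $j=\varrho^{n-3}r_1r_2/D'$. Set $\varphi=j^{-1}\partial_{r_1}\partial_{r_2}\chi_\rho$. Then $|\varphi|+\rho|\nabla\varphi|\le C\rho^{-n}$, so $\nm{\nabla\varphi}_2\le C\rho^{-\frac{n+2}2}$.

By construction, $\varphi$ is orthogonal to all functions of $r_1$ alone and of $r_2$ alone. Approximating $V_i$ by smooth radial functions, we get $\int\nabla V_i\cdot\nabla\varphi=0$. Consequently,
\[
\int\nabla w\cdot\nabla\varphi=\int u^p\varphi\ge c\iint\chi_\rho\,\partial_{r_1}\partial_{r_2}\Phi\,dr_1dr_2-C\rho^{-n-3}\ge c\rho^{-3}D^{1-n},
\]
where we used $D^{n-1}\rho^{-n}\le D^{-1/2}$. It follows that
\[
\int_{\{\rho<r_1<2\rho\}}|\nabla w|^2\ge cD^{2-2n}\rho^{n-4} .
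\]
For $n\ge5$ we take $\rho=D'/10$. For $n=4$ we sum over the admissible dyadic values of $\rho$, of which there are at least $c\log D$. In both cases $\nm{\nabla w}_2\ge c\,\zeta_n(D^{1-n})$. By \eqref{eq:exdef} this is at least $c\,\zeta_n(\delta)$, and the proof is complete. \qed

\end{document}
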